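\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{scholium}[theorem]{Scholium}
\numberwithin{equation}{section}

\newcommand\HH{{\mathbb H}}
\newcommand\Z{{\mathbb Z}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\RR{{\mathbb R}}
\newcommand\BB{{\mathcal B}}
\newcommand\CC{{\mathcal C}}
\newcommand\EE{{\mathcal E}}
\newcommand\LL{{\mathcal L}}
\newcommand\TT{{\mathcal T}}
\newcommand\ov{\operatorname{ov}}
\newcommand\ft{\operatorname{ft}}

\begin{document}

\title{Quasiconvexity in commensurated fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67, 57K20}
\keywords{quasiconvex subgroup, commensurated subgroup, ending lamination, metric bundle, graph of surface groups}

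\begin{abstract}
Let $K$ be a closed surface subgroup of a hyperbolic group $G$. If $K$ is normal, its finitely generated subgroups of infinite index are quasiconvex in $G$, by work of Scott--Swarup and Dowdall--Kent--Leininger. We show that this fails when $K$ is only commensurated. The obstruction applies to every commensurated surface subgroup and depends only on the action of $G$ on $G/K$. We prove that it is the only obstruction for a family of graphs of surface groups modelled on arbitrary commensurations of free groups. For commensurations given by a rational matrix, the answer can be read off from the characteristic polynomial. For Hecke correspondences, quasiconvexity follows from Selberg's theorem.
\end{abstract}
\maketitle

\section{Introduction}
Our theorems give a precise form to the following principle.

\begin{scholium}\label{schol}
When a surface subgroup of a hyperbolic group is commensurated rather than normal, propagation of quasiconvexity depends on the arithmetic of the finite covers along which the fibers are identified.
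\end{scholium}

Let $K=\pi_1(\Sigma)$, where $\Sigma$ is a closed orientable surface of genus at least $2$. Suppose that $K$ is \emph{commensurated} in a hyperbolic group $G$, i.e.\ $K\cap gKg^{-1}$ has finite index in $K$ for all $g\in G$. We say that $(G,K)$ has the \emph{Scott--Swarup property} if every finitely generated subgroup of infinite index in $K$ is quasiconvex in $G$. Such pairs arise in two ways.
\begin{enumerate}
\item $K$ is normal in $G$. Here the property always holds. This is due to Scott and Swarup \cite{SS} for fibered $3$-manifolds and to Dowdall, Kent and Leininger \cite{DKL} in general. See \cite{MR} for another proof, and \cite{Mit99,DT,MR} for free fibers.
\item $K$ is a local group in a graph or complex of surface groups whose inclusions have finite index. Min \cite{Min} constructed hyperbolic examples that are not virtually of the first kind; see also \cite{LMM}.
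\end{enumerate}

Mj and Sardar \cite{MS} showed that in both settings the Scott--Swarup property makes quasiconvexity propagate from subbundles to the whole group. In the second setting they lacked the property itself, and asked for a theory of laminations that would supply it \cite[Problem 4.9]{MS}. Cannon--Thurston laminations have been described in this generality \cite{Bow,KS,KrS}, and Cannon--Thurston maps are known to be finite-to-one \cite{BHLM}. These results do not say which subgroups carry leaves.

It turns out that the expected theorem is true for some graphs of surface groups and false for others. The simplest examples have $\Sigma$ of genus two. To each $a\in\frac12+\Z$ we associate a hyperbolic HNN extension of $K$ along subgroups of index two, modelled on the matrix $\left(\begin{smallmatrix}0&-1\\1&a\end{smallmatrix}\right)$. It has the Scott--Swarup property if and only if $a\neq\pm\frac52$.

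More generally, let $F$ be a free group of finite rank at least $2$. A \emph{pattern} is a group
\begin{equation}\label{eq-pattern}
\Gamma=\langle F,t_1,\dots,t_b\mid t_ift_i^{-1}=\theta_i(f),\ f\in F_i\rangle ,
\end{equation}
where each $\theta_i:F_i\to F_i'$ is an isomorphism between finite index subgroups of $F$. In Section \ref{sec-graphs} we replace $F$ by the fundamental group $K$ of the boundary of a handlebody, and reglue by $N$th powers of suitable pseudo-Anosov maps. This gives groups $G_N(\Gamma)$ with the same Bass--Serre tree as $\Gamma$, hyperbolic for large $N$. They are instances of Min's construction. Every $M\in SL_k(\QQ)$ gives a pattern $\Gamma_M$, in which the stable letter acts by $M$ on a quotient $\Z^k$ of $F$ (Section \ref{sec-arith}).

\begin{theorem}\label{thm-matrix}
Let $M\in SL_k(\QQ)$ and let $N$ be large. Then $(G_N(\Gamma_M),K)$ fails to have the Scott--Swarup property if and only if some irreducible rational factor of the characteristic polynomial of $M$ has all its roots strictly inside, or all its roots strictly outside, the unit circle.
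\end{theorem}

This is a case of a general criterion. In Definition \ref{defn-cones} we introduce the condition that $(G,K)$ has \emph{dense cones}. Roughly, it asks that paths descending with bounded steps from a distant fiber can reach every sheet of the finite covers determined by the action on $G/K$. It is automatic when $K$ is normal.

\begin{theorem}\label{thm-main}
\begin{enumerate}
\item Let $K$ be any commensurated closed surface subgroup of a hyperbolic group $G$. If $(G,K)$ has the Scott--Swarup property, then it has dense cones.
\item Let $\Gamma$ be any pattern. For all large $N$, the pair $(G_N(\Gamma),K)$ has the Scott--Swarup property if and only if $(\Gamma,F)$ has dense cones.
\end{enumerate}
\end{theorem}

The two parts are Theorems \ref{thm-nec} and \ref{thm-suff}. Besides Theorem \ref{thm-matrix}, they give:
\begin{enumerate}
\item the analog of \cite[Theorem 1.2]{MS} for graphs of surface groups modelled on Hecke correspondences (Corollary \ref{cor-hecke});
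\item a hyperbolic graph of surface groups in which quasiconvexity does not propagate from a fibered $3$-manifold subgroup (Corollary \ref{cor-counter}).
\end{enumerate}
We do not claim that dense cones suffice for every hyperbolic $G$, and we do not treat free fibers.

The proofs use the ending laminations of Section \ref{sec-lam}. If cones are not dense, the unreachable set grows faster than the degrees of the covers. It therefore contains an essential loop, and the complement of that loop supports a distorted subgroup. If cones are dense, high powers of the pseudo-Anosov maps allow a leaf to follow every path in a cone. Translates of the leaf then link up into a family that no subgroup of infinite index can carry.

\section{Laminations for commensurated surface groups}\label{sec-lam}

\subsection{Preliminaries}
Let $K$ be a finitely generated commensurated subgroup of a finitely generated group $G$. Each double coset $KgK$ is a finite union of cosets. So there is a finite symmetric generating set $S$ of $G$ that contains generators of $K$ and satisfies $KSK=SK$. The \emph{base} $\BB$ is the graph with vertex set $G/K$ in which $gK$ is joined to $gsK$ for $s\in S\setminus K$. It has finite valence $\nu$ and base vertex $o=K$.

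We regard a vertex $v$ as a subset of $G$, the \emph{fiber} over $v$. Every element of $v$ is adjacent in the Cayley graph to an element of each neighboring fiber. Thus the Cayley graph is a metric graph bundle over $\BB$ in the sense of \cite{MS12}. For HNN extensions along finite index subgroups, we choose $S$ so that $\BB$ is the Bass--Serre tree.

Now let $K=\pi_1(\Sigma)$ act on $\HH^2$ as a Fuchsian group, and fix $x_0\in\HH^2$. Conjugation by $g\in G$ induces a quasi-isometry of $\HH^2$. The boundary maps define an action of $G$ on $S^1$ extending that of $K$. A \emph{line} is a complete geodesic, identified with its pair of endpoints. So $G$ acts on lines, preserving crossing and separation. For $v=gK$ put
$$\delta_v(m,m')=d_{\HH^2}(g^{-1}m,g^{-1}m').$$
If $m_1$ and $m_1'$ each separate $m$ from $m'$, then $\delta_v(m_1,m_1')\le\delta_v(m,m')$. Stability of quasigeodesics gives a constant $C$ with
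\begin{equation}\label{eq-lip}
\delta_w\le C\delta_v+C\qquad\text{for adjacent } v,w.
\end{equation}
The letters $c,C$ denote positive constants that may change from line to line.

For a line $\ell$ and $\zeta\in S^1$ not an endpoint of $\ell$, let $\ft(\ell,\zeta)$ be the foot of the perpendicular from $\zeta$ to $\ell$. Call $g\in G$ an \emph{$R$-center} of $(\ell,\zeta)$ if $\ft(g^{-1}\ell,g^{-1}\zeta)$ lies within $R$ of $x_0$. We always take $R\geq\operatorname{diam}\Sigma$, so that each fiber contains an $R$-center. The next lemma is Mosher's construction of quasi-isometric sections \cite{Mos96}.

\begin{lemma}\label{lem-center}
There is $r(R)$ such that any two $R$-centers of $(\ell,\zeta)$ in equal or adjacent fibers are at distance at most $r(R)$ in $G$.
\end{lemma}

\begin{proof}
The pairs having $1$ as an $R$-center form a compact set $Z$. If the two centers are $g$ and $gsk$, with $s\in S$ and $k\in K$, then $kZ$ meets $s^{-1}Z$. This leaves finitely many possibilities for $k$.
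\end{proof}

For the rest of this section $G$ is hyperbolic. A finitely generated subgroup is \emph{distorted} if it is not quasi-isometrically embedded in $G$, or equivalently not quasiconvex.

\begin{lemma}\label{lem-flare}
There are $L\geq1$ and $p\geq1$ such that for every geodesic in $\BB$ of length $2p$, with ends $u,w$ and midpoint $v$, and every pair of lines,
\begin{equation}\label{eq-flare}
\delta_v\geq L\ \Longrightarrow\ \max(\delta_u,\delta_w)\geq2\delta_v .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta,\zeta'$ be endpoints of $m,m'$. By Lemma \ref{lem-center}, centers of $(m,\zeta')$ and of $(m',\zeta)$ give two uniform quasi-isometric lifts of any geodesic in $\BB$. Over a vertex where $\delta\geq1$, the two feet lie near the ends of the common perpendicular. So the distance between the lifts in that fiber is comparable to $\delta$.

A hyperbolic metric graph bundle with uniformly hyperbolic fibers flares \cite[Proposition 5.8]{MS12}. That is, if the fiber distance between two such lifts is large, it grows by a definite factor after a fixed number of steps in one of the two directions. Iteration makes the factor as large as we like, and this determines $p$. By \eqref{eq-lip}, for large $L$ we have $\delta\geq1$ along the whole geodesic.
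\end{proof}

\subsection{Ending laminations}
Let $v_0,v_1,\dots$ be a geodesic in $\BB$ and write $\delta_i=\delta_{v_i}(m,m')$. Say that $(m,m')$ \emph{turns} at $i\geq p$ if $\delta_i\geq L$ and $\delta_{i-p}<2\delta_i$. Then \eqref{eq-flare} gives $\delta_{i+p}\geq2\delta_i$, so the pair turns again at $i+p$. With \eqref{eq-lip}, this yields
\begin{equation}\label{eq-grow}
\delta_n\geq c\,2^{(n-i)/p}-C\qquad(n\geq i).
\end{equation}
A pair that never turns has $\delta_i\le\max(L,\delta_{i-p}/2)$ for all $i\ge p$. Along a ray, therefore, $\delta_i$ is bounded exactly when the pair never turns.

\begin{defn}
Let $\xi=(v_0=o,v_1,\dots)$ be a geodesic ray in $\BB$. The \emph{ending lamination} $\Lambda_\xi$ is the set of lines $\ell$ such that $\sup_i\delta_{v_i}(m,m')<\infty$ for all lines $m,m'$ crossing $\ell$. Elements of $\LL=\bigcup_\xi\Lambda_\xi$ are called \emph{leaves}.
\end{defn}

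This is a variant of Mitra's ending laminations \cite{Mit97} and of the contracting ladders of \cite{KS,KrS}. The set $\LL$ is $K$-invariant. It is closed because the space of rays is compact, crossing is an open condition, and a turn involves only finitely many vertices.

For a finitely generated $H<K$, let $C_H\subset\HH^2$ be the convex hull of its limit set. The action of $H$ on $C_H$ is cocompact. The following criterion is of a familiar kind (cf.\ \cite[Lemma 2.1]{Mit99}); we give a direct proof.

\begin{prop}\label{prop-carry}
A finitely generated $H<K$ is distorted in $G$ if and only if $C_H$ contains a leaf.
\end{prop}

\begin{proof}
Suppose $\ell\in\Lambda_\xi$ lies in $C_H$, and take perpendiculars to $\ell$ at a large distance $D$ from each other. Along $\xi$ their distance drops below $L$ in $O(\log D)$ steps. The lifts in the proof of Lemma \ref{lem-flare} then show that elements of $H$ near the two feet are at distance $O(\log D)$ in $G$.

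For the converse, choose $R$ with the following property. If $s\in S$ and a cooriented line $m$ is at distance more than $R$ from $x_0$, then $x_0$ is on the same side of $s^{-1}m$ as of $m$. This is possible by uniform continuity of the generators on $S^1$.

Suppose there is $D$ such that the end perpendiculars of every segment of length $D$ in $C_H$ satisfy $\delta_v>2R$ for all $v$. Let $h\in H$, and let $1=g_0,\dots,g_n=h$ be a path in $G$. Some segment in $C_H$ has at least $d(x_0,hx_0)/D-C$ perpendiculars, spaced $D$ apart, that separate $x_0$ from $hx_0$. For each such $m$, the side of $g_i^{-1}m$ containing $x_0$ changes at some step $i$, and then $d(x_0,g_i^{-1}m)\le R$. By assumption no two perpendiculars have the same $i$. Hence $n\geq d(x_0,hx_0)/D-C$, and $H$ is undistorted.

So if $H$ is distorted, there are segments $\sigma_n\subset C_H$ of length $n$, with end perpendiculars $m_n,m_n'$, and vertices $w_n$ with $\delta_{w_n}(m_n,m_n')\le2R$. By \eqref{eq-lip}, $d(o,w_n)\to\infty$. Translate by $H$ and pass to a subsequence, so that $\sigma_n$ converges to a line $\ell\subset C_H$ and geodesics $[o,w_n]$ converge to a ray $\xi$. If $m,m'$ cross $\ell$, then for large $n$ both separate $m_n$ from $m_n'$. So $\delta_{w_n}(m,m')\le2R$, and by \eqref{eq-grow} the pair $(m,m')$ never turns along $\xi$. Thus $\ell\in\Lambda_\xi$.
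\end{proof}

\subsection{Chains of leaves}
The \emph{overlap} $\ov_v(\ell,\ell')$ of two lines is the supremum of $\delta_v(m,m')$ over lines $m,m'$ that cross both. The condition $\ov_v>L$ is open.

\begin{prop}\label{prop-chain}
Suppose $(G,K)$ does not have the Scott--Swarup property. Then there are a leaf $\ell$ and $D>0$ with the following property. If a subset of $K\ell$ is connected under the relation $\ov_o\geq D$, then the endpoints of its lines are not dense in $S^1$.
\end{prop}

\begin{proof}
Let $H<K$ be finitely generated, distorted and of infinite index. For a line $\ell$ put
$$J(\ell)=\{kH\in K/H:\ell\subset kC_H\}.$$
The family $(kC_H)_{kH\in K/H}$ is locally finite and $K$ is cocompact, so $|J|$ is bounded. Choose a leaf $\ell$ maximizing $|J|$ over $\LL$. By Proposition \ref{prop-carry}, $J(\ell)\neq\emptyset$.

We claim that $J(\ell')=J(\ell'')$ whenever $\ell',\ell''\in K\ell$ have sufficiently large overlap at $o$. If not, take counterexamples $\ell_n',\ell_n''$ that both cross lines $m_n,m_n'$ with $d(m_n,m_n')\to\infty$. Use $K$ to move the midpoint of the common perpendicular of $m_n,m_n'$ into a compact set. Along a subsequence, $\ell_n'$ and $\ell_n''$ converge to the same leaf $\ell_\infty$. By local finiteness we may assume that $J(\ell_n')=J'$ and $J(\ell_n'')=J''$ are constant. Then $J(\ell_\infty)\supset J'\cup J''$, contradicting maximality.

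A connected subset as in the statement therefore lies in a single $kC_H$. The limit set of $H$ is a proper closed subset of $S^1$, and the proposition follows.
\end{proof}

\section{Graphs of surface groups with a given pattern}\label{sec-graphs}

\subsection{The regluing maps}
Fix a pattern $\Gamma$ as in \eqref{eq-pattern}. Let $\Sigma$ bound a handlebody with fundamental group $F$, and let $\rho:K\to F$ be induced by inclusion. Let $\EE=\{1,\bar1,\dots,b,\bar b\}$, with the involution $e\mapsto\bar e$. Put $A_i=\rho^{-1}(F_i)$ and $A_{\bar i}=\rho^{-1}(F_i')$.

Each surface $\Sigma_e=A_e\backslash\HH^2$ bounds a finite cover of the handlebody. Isomorphisms between fundamental groups of handlebodies are induced by homeomorphisms \cite{McM}. So there are isomorphisms $\phi_i:A_i\to A_{\bar i}$ with $\rho\phi_i=\theta_i\rho$. Put $\phi_{\bar i}=\phi_i^{-1}$. We use the same symbol for an isomorphism and its boundary map. Let $K_*$ be the intersection of all $K$-conjugates of the $A_e$.

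We use standard facts on pseudo-Anosov maps from \cite{CB,FM}. In particular, their laminations are minimal and uniquely ergodic on every finite cover, and the complementary regions are ideal polygons.

\begin{lemma}\label{lem-pA}
There are pseudo-Anosov automorphisms $\tau_e$ of $A_e$, $e\in\EE$, with $\tau_{\bar e}=\phi_e\tau_e^{-1}\phi_e^{-1}$ and the following properties. Let $\lambda_e\subset\HH^2$ be the lamination whose transverse measure $\tau_e$ expands. There are lines $s_e\in\lambda_e$ such that, with $u_e=\phi_e^{-1}s_{\bar e}$:
\begin{enumerate}
\item $\rho\tau_e=\rho$;
\item $\tau_e^n\ell\to u_e$ as $n\to\infty$, locally uniformly on the lines $\ell$ crossing $s_e$;
\item for each $f\in\rho(A_e)$ there is $a\in\rho^{-1}(f)$ such that $au_e$ crosses $s_e$;
\item the laminations $k\lambda_e$, for $e\in\EE$ and $kA_e\in K/A_e$, are pairwise distinct.
\end{enumerate}
\end{lemma}

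\begin{proof}
A \emph{meridian} is an essential simple closed curve bounding a disk in the handlebody. Some pseudo-Anosov map of $\Sigma_i$ extends over the handlebody \cite{FL}. The iterates of a meridian under this map are meridians of unbounded length, and distant iterates fill. So we can choose filling pairs of meridians $\alpha_i,\beta_i$ on $\Sigma_i$ such that the $2b$ curves $\beta_i$ and $\beta_{\bar i}:=\phi_i(\alpha_i)$ have distinct hyperbolic lengths.

Following Thurston \cite{Th}, tile $\Sigma_i$ by unit squares centered at the points of $\alpha_i\cap\beta_i$. Then $\alpha_i$ is the core of a horizontal cylinder and $\beta_i$ is the core of a vertical one. Let $x$ be a large multiple of $2|\alpha_i\cap\beta_i|$. The affine twists in the two cylinders with derivatives $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$ fix the center and the corners of every square. Their product $\psi$ is pseudo-Anosov. As $x\to\infty$, its expanding direction tends to the horizontal and its contracting direction to the vertical.

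For a center $y$ in the universal cover, let $\psi_y$ be the lift of $\psi$ fixing $y$. Let $u(y),s(y)$ be the expanding and contracting trajectories through $y$. They are nonsingular, since $\psi_y$ preserves and rescales each of their four rays. Their endpoints are the only fixed points of $\psi_y$ on $S^1$; those of $u(y)$ attract and those of $s(y)$ repel. Fix a center $y_0$. Let $\tau_i$ be induced by $\psi_{y_0}$, and let $s_i,u_i$ be the lines with the endpoints of $s(y_0),u(y_0)$. Put $s_{\bar i}=\phi_iu_i$. This gives (2).

Both cylinders lift homeomorphically to $\widehat\Sigma=\ker\rho\backslash\HH^2$. Twisting in all their lifts gives a lift of $\psi$ that fixes every center of $\widehat\Sigma$ and commutes with the deck group. Each $\psi_y$ covers this map. This gives (1).

For centers $\hat y,\hat z$ in $\widehat\Sigma$, write $\hat y\succ\hat z$ if $u(y)$ crosses $s(z)$ for some lifts $y,z$. For large $x$ this holds whenever the two squares are adjacent, since the trajectories cross inside their union. The relation is also transitive. Indeed, suppose $u(y)$ crosses $s(z)$ and $u(z)$ crosses $s(w)$. Then $\psi_z^nu(y)=u(\psi_z^ny)$ converges to $u(z)$, so it crosses $s(w)$ for large $n$, and $\psi_z^ny$ is a lift of $\hat y$. As $\widehat\Sigma$ is connected, any two centers are related. This proves (3) for $e=i$, and the case $e=\bar i$ follows on replacing $a$ by $a^{-1}$.

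Finally, as $x\to\infty$, the measured lamination $k\lambda_e$ on $K_*\backslash\HH^2$ converges projectively to the multicurve $kA_e\tilde\beta_e$, where $\tilde\beta_e$ is an axis of $\beta_e$. These multicurves differ for different $e$, by the choice of lengths. Since $F$ is torsion free, the stabilizer of $\tilde\beta_e$ in $K$ lies in $\ker\rho<A_e$. So they also differ for different cosets $kA_e$. Unique ergodicity gives (4) for large $x$.
\end{proof}

Fix such automorphisms and define
$$G=G_N(\Gamma)=\langle K,t_1,\dots,t_b\mid t_iat_i^{-1}=\phi_i\tau_i^N(a),\ a\in A_i\rangle .$$
With $t_{\bar i}=t_i^{-1}$, each $t_e$ acts on $S^1$ as $\phi_e\tau_e^N$. By Lemma \ref{lem-pA}(1), $\rho$ extends to a surjection $\rho:G\to\Gamma$ with the same kernel. It identifies the two Bass--Serre trees.

An oriented edge $(v,w)$ has the form $(gK,gt_e^{-1}K)$ for a unique $e\in\EE$, its \emph{type}. We call such a $g$ a \emph{frame} on $(v,w)$. The frames on an edge form a coset $gA_e$. Frames in $\Gamma$ are defined in the same way.

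\subsection{Flaring}
Hyperbolicity of such regluings is due to Mosher \cite{Mos97} and Min \cite{Min}. We need constants independent of $N$, so we include the argument. For an edge $(v,w)$ of type $e$ with frame $g$, let $\mu_{vw}(m,m')$ be the measure of the set of lines of $\lambda_e$ that separate $g^{-1}m$ from $g^{-1}m'$.

\begin{prop}\label{prop-hyp}
There are $L\geq1$ and $\epsilon>0$, independent of $N$, such that the following hold for every pair of lines with $\delta_v\geq L$.
\begin{enumerate}
\item We have $\mu_{vw}\geq\epsilon\delta_v$ for all neighbors $w$ of $v$, with at most one exception.
\item If $N$ is large and $\mu_{vw}\geq\epsilon\delta_v$, then $\delta_w\geq2\delta_v$.
\end{enumerate}
For large $N$ the group $G$ is hyperbolic, and \eqref{eq-flare} holds with this $L$ and $p=1$.
\end{prop}

\begin{proof}
A line that does not cross $k\lambda_e$ belongs to it or is a diagonal of a complementary polygon. Its image in $K_*\backslash\HH^2$ then accumulates exactly on that lamination. By Lemma \ref{lem-pA}(4), every line therefore crosses at least one of any two of the laminations $k\lambda_e$. By compactness, the sum of the two transverse measures of a geodesic segment $\sigma$ is at least $c|\sigma|-C$. A line crossing $\sigma$ separates its end perpendiculars unless it passes within distance $1$ of an end of $\sigma$. Thus $\mu_{vu}+\mu_{vw}\geq c\delta_v-C$ for $u\ne w$, which gives (1).

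Let $\kappa>1$ be the least stretch factor of the $\tau_e$. The map $\tau_e^N$ multiplies the measure of separating lines by at least $\kappa^N$. This measure is bounded above by an affine function of the distance, and $\phi_e$ is a quasi-isometry. Hence $\delta_w\geq c\kappa^N\mu_{vw}-C$, with $c,C$ independent of $N$. This gives (2).

Now take two quasi-isometric lifts of a geodesic $u,v,w$ of $\BB$, and measure their distances $d_u,d_v,d_w$ in the fibers using the metric of $\HH^2$. Apply (1) and (2) to the end perpendiculars of the segment joining them over $v$. When $d_v$ is large we get $\max(d_u,d_w)\geq2d_v-C\geq\frac32d_v$, where $C$ depends on $N$ and the constants of the lifts. Iterating gives the flaring condition. So $G$ is hyperbolic by the combination theorem \cite{BF}, \cite[Theorem 4.3]{MS12}.
\end{proof}

\subsection{Steering lines}
Let $\TT_e$ be the set of lines containing a segment of length $L$ whose transverse measure for $\lambda_e$ is at least $\epsilon L$. Such segments form a compact set modulo $K_*$. So we may fix a compact set $\CC_e$ of lines, each crossing $\lambda_e$, such that
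$$\TT_e\subset K_*\cdot\operatorname{int}\CC_e .$$
These sets do not depend on $N$. The first lemma below is a form of the inclination lemma of hyperbolic dynamics.

\begin{lemma}\label{lem-incl}
Let $P$ be a neighborhood of $s_{\bar e}$ and let $f\in\rho(A_{\bar e})$. For all large $N$ and every $\ell\in\CC_e$, there is $a\in\rho^{-1}(f)$ with $at_e\ell\in P$.
\end{lemma}

\begin{proof}
Write $\tau=\tau_e$. After applying $\phi_e^{-1}$, we must find $a\in A_e$ with prescribed image $f'$ such that $a\tau^N\ell$ is close to $u_e$. The $A_e$-translates of $s_e$ are dense in $\lambda_e$, so $a_1\ell$ crosses $s_e$ for some $a_1\in A_e$. By Lemma \ref{lem-pA}(3), choose $a_2$ with $\rho(a_2a_1)=f'$ such that $a_2u_e$ crosses $s_e$. By Lemma \ref{lem-pA}(2), $a_2\tau^na_1\ell$ crosses $s_e$ for some $n$. Hence, as $N\to\infty$,
$$\tau^{N-n}a_2\tau^na_1\ell=\tau^{N-n}(a_2)\,\tau^N(a_1)\,\tau^N\ell$$
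converges to $u_e$, uniformly on a neighborhood of $\ell$. The element $\tau^{N-n}(a_2)\tau^N(a_1)$ has image $f'$. Finitely many such neighborhoods cover $\CC_e$.
\end{proof}

\begin{lemma}\label{lem-steer}
Let $e,e'\in\EE$ and $f\in F$, with $f\notin\rho(A_{\bar e})$ if $e'=\bar e$. For all large $N$ and every $\ell\in\CC_e$, there is $k\in\rho^{-1}(f)$ with $kt_e\ell\in\CC_{e'}$.
\end{lemma}

\begin{proof}
Pick $k_0\in\rho^{-1}(f)$. The laminations $k_0\lambda_{\bar e}$ and $\lambda_{e'}$ belong to different edges at $o$, and $k_0s_{\bar e}$ does not cross the first. So $k_0s_{\bar e}\in\TT_{e'}$ by Proposition \ref{prop-hyp}(1). As $K_*$ is normal, $k_0k_1s_{\bar e}\in\operatorname{int}\CC_{e'}$ for some $k_1\in K_*$. Apply Lemma \ref{lem-incl} to the neighborhood $(k_0k_1)^{-1}\CC_{e'}$ and the element $\rho(k_1)^{-1}$, and put $k=k_0k_1a$.
\end{proof}

\begin{lemma}\label{lem-link}
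There are a finite generating set $Y_e$ of $A_e$ and a compact neighborhood $P_e$ of $s_e$, independent of $N$, such that $\ov_o(\ell,y\ell')>L$ for all $\ell,\ell'\in P_e$ and $y\in Y_e$.
\end{lemma}

\begin{proof}
Choose $\eta>0$ so that noncrossing lines at distance less than $\eta$ have $\ov_o>L$. An arc joining two lines of $\lambda_e$ meets only finitely many complementary polygons in length at least $\eta/2$. Consecutive sides of a polygon are at distance zero. So any two lines of $\lambda_e$ are joined by a finite chain in $\lambda_e$ with consecutive distances less than $\eta$. By density, the intermediate lines may be taken in $A_es_e$. Hence $\{y:d(s_e,ys_e)<\eta\}$ generates $A_e$. Let $Y_e$ be a finite generating subset, and use the openness of the condition $\ov_o>L$.
\end{proof}

\section{Quasiconvexity comes from dense cones}\label{sec-main}
We now prove the theorems of the introduction. The following definition makes sense for any finitely generated commensurated subgroup, so it applies to $(\Gamma,F)$ as well as to $(G,K)$.

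\begin{defn}\label{defn-cones}
Let $v_0=o,v_1,\dots$ be a geodesic ray in $\BB$, and let $G_{[j]}$ be the subgroup of $G$ fixing $v_0,\dots,v_j$. The \emph{$r$-cone} of $g\in v_n$ consists of all terms of sequences
$$g=g_n,\ g_{n-1},\ \dots,\ g_i\qquad\text{with } g_l\in v_l,\quad d_G(g_l,g_{l-1})\le r.$$
The pair $(G,K)$ has \emph{dense cones} if there is $r\geq1$ with the following property. For every ray and every $j$, there is $n>j$ such that the $r$-cone of each $g\in v_n$ meets every $G_{[j]}$-orbit in $v_j$.
\end{defn}

There are at most $\nu^j$ paths of length $j$ issuing from $v_j$. So $G_{[j]}$ has at most $\nu^j$ orbits in $v_j$. The condition is unchanged on dividing by a normal subgroup of $G$ contained in $K$, since such a subgroup lies in every $G_{[j]}$ and paths lift. In particular $(G_N(\Gamma),K)$ has dense cones if and only if $(\Gamma,F)$ does.

\subsection{Complexes of surface groups}
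The next theorem places no restriction on the base. It applies in particular to the hyperbolic complexes of surface groups with finite index inclusions considered in \cite{MS}.

\begin{theorem}\label{thm-nec}
Let $K$ be a commensurated closed surface subgroup of a hyperbolic group $G$. If $(G,K)$ does not have dense cones, then some finitely generated subgroup of infinite index in $K$ is distorted in $G$.
\end{theorem}

\begin{proof}
\emph{Step 1: pairs that turn.} We claim that for each geodesic $o=w_0,\dots,w_p$, some pair $(m,m')$ turns at $p$. If not, $\delta_o\geq2\delta_{w_p}$ whenever $\delta_{w_p}\geq L$. Let $\Phi$ be the quasi-isometry of $\HH^2$ induced by an element of $w_p$. Considering the end perpendiculars of $[x,y]$ gives $d(\Phi x,\Phi y)\geq2d(x,y)-C$. A ball of radius $2T$ is then covered by $O(e^T)$ balls of bounded radius. This is false for large $T$.

For each of these finitely many geodesics, fix such a pair and a line $\ell$ crossing both $m$ and $m'$. Let $I\subset S^1$ be the closed arc, on one side of $\ell$, between an endpoint of $m$ and an endpoint of $m'$. Choose $R$ so that $1$ is an $R$-center of all the $(\ell,\zeta)$ with $\zeta\in I$, and so that $R\geq d(x_0,sx_0)$ for $s\in S\cap K$.

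\emph{Step 2: an unreachable loop.} Let $Z$ be a finite connected subset of a fiber. In an adjacent fiber, choose a neighbor of each element of $Z$, and let $Z^+$ be the $q$-neighborhood of these within that fiber. The choice of neighbors is boundedly many-to-one and uniformly Lipschitz, and $K$ is nonamenable. So we can fix $q$ such that $Z^+$ is always connected and $|Z^+|\geq2\nu|Z|$. Put $r=\max(r(R),q+1)$.

Since cones are not dense, there are a ray, an index $j$, an element $h\in v_j$, and elements $g_n\in v_n$ for infinitely many $n$, such that the $r$-cone of $g_n$ misses $G_{[j]}h$. Define $Z_i\subset v_i$ by $Z_j=\{h\}$ and $Z_{i+1}=Z_i^+$. The $r$-cone of each element of $G_{[i]}Z_i$ meets $G_{[j]}h$. Hence, for $n\ge i$, the $r$-cone of $g_n$ misses $G_{[i]}Z_i$.

Since $|Z_i|\geq(2\nu)^{i-j}$, we can fix $i$ with $|Z_i|>\nu^i$. Then $Z_i$ contains an edge path from some $z$ to a different element of $G_{[i]}z$. Identify $v_i$ with $Kx_0$ by $y\mapsto z^{-1}yx_0$, and put $K'=z^{-1}G_{[i]}z$. The path gives an essential piecewise geodesic loop $\gamma$ in the closed surface $K'\backslash\HH^2$.

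\emph{Step 3: long segments avoiding the loop.} For large $n$, apply Step 1 to the geodesic $g_n^{-1}(v_n,\dots,v_{n-p})$ and translate by $g_n$. We obtain $m,m',\ell,I$ such that $g_n$ is an $R$-center of $(\ell,\zeta)$ for all $\zeta\in I$. Consider the geodesic segment
$$\sigma_n=\{\ft(z^{-1}\ell,z^{-1}\zeta):\zeta\in I\}.$$
Its ends are within distance $1$ of $z^{-1}m$ and $z^{-1}m'$. By \eqref{eq-grow}, applied to $v_n,v_{n-1},\dots,v_i$, its length grows exponentially with $n$.

By Lemma \ref{lem-center}, every element of $v_i$ within $R$ of $\sigma_n$ lies in the $r$-cone of $g_n$. This has two consequences. First, $\sigma_n$ misses the preimage of $\gamma$. Second, elements of $v_i$ within $R$ of the two ends of $\sigma_n$ are at distance at most $2rn$ in $G$.

The loop $\gamma$ has finitely many complementary regions. After translating by $K'$ and passing to a subsequence, all the $\sigma_n$ lie in one component $\Omega$ of the complement of its preimage. The stabilizer $H$ of $\Omega$ in $K'$ is finitely generated and acts coboundedly on $\Omega$. It has infinite index, because $\Omega$ misses a quasigeodesic lift of $\gamma$ and so lies in a bounded neighborhood of a half plane. The segments $\sigma_n$ give pairs of elements of $H$ whose distance is exponential in $n$ in $K$ and $O(n)$ in $G$. So $H$ is distorted.
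\end{proof}

\subsection{Graphs of surface groups}

\begin{theorem}\label{thm-suff}
Let $\Gamma$ be a pattern. For all large $N$, the following are equivalent for the hyperbolic group $G=G_N(\Gamma)$.
\begin{enumerate}
\item $(\Gamma,F)$ has dense cones.
\item $(G,K)$ has the Scott--Swarup property.
\item If $G_1$ is generated by $K$ and a subset of the stable letters, then every quasiconvex subgroup of infinite index in $G_1$ is quasiconvex in $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm-nec} gives (2)$\Rightarrow$(1), and taking $G_1=K$ gives (3)$\Rightarrow$(2).

Suppose $H$ is quasiconvex and of infinite index in $G_1$, but distorted in $G$. By \cite[Theorem 4.11]{MS}, for some $g\in G_1$ there is a finitely generated subgroup of $H\cap gKg^{-1}$ that is distorted in $G$. It has infinite index in $gKg^{-1}$, since the limit set of $gKg^{-1}$ is all of $\partial G_1$ and that of $H$ is not. Thus (2)$\Rightarrow$(3). It remains to prove (1)$\Rightarrow$(2).

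\emph{Step 1: the choice of $N$.} Every element of a fiber is uniformly close to a frame on any given edge issuing from it. So (1) gives a finite set $E\subset F$ with the following property. Take a ray, write $e_i$ for the type of $(v_i,v_{i-1})$, and let $j\geq1$. Then there is $n>j$ such that, for any frames $\bar g$ on $(v_n,v_{n-1})$ and $\bar h$ on $(v_j,v_{j-1})$ in $\Gamma$, there are frames $\bar g_i$ on $(v_i,v_{i-1})$ with
\begin{equation}\label{eq-path}
\bar g_n=\bar g,\qquad \bar g_{i-1}=\bar g_i\,t_{e_i}^{-1}f_i^{-1}\quad(f_i\in E),\qquad \bar g_j\in\Gamma_{[j]}\bar h .
\end{equation}
Since $v_{i-2}\neq v_i$, each triple $(e_i,e_{i-1},f_i)$ satisfies the hypothesis of Lemma \ref{lem-steer}.

Take $N$ large enough for Proposition \ref{prop-hyp}, for Lemma \ref{lem-steer} with all $f\in E$, and for Lemma \ref{lem-incl} with $P=P_{\bar e}$ and $f=1$. These are finitely many conditions.

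\emph{Step 2: spreading a leaf.} Let $\ell\in\Lambda_\xi$, where $\xi=(v_0,v_1,\dots)$. Fix $j\geq1$ and take $n$ as above. View $\ell$ in the fiber $v_n$, and consider the end perpendiculars of a segment of length $L$. This pair does not turn at $n+1$, so $v_{n+1}$ is the exceptional neighbor in Proposition \ref{prop-hyp}. Hence $v_{n-1}$ is not, and $g^{-1}\ell\in\TT_{e_n}$ for every frame $g$ on $(v_n,v_{n-1})$. Since $K_*<A_{e_n}$, one such frame $g_n$ has $g_n^{-1}\ell\in\CC_{e_n}$.

Let $h\in G$ be any frame on $(v_j,v_{j-1})$, and write $e=e_j$. Take \eqref{eq-path} with $\bar g=\rho(g_n)$ and $\bar h=\rho(h)$. Repeated use of Lemma \ref{lem-steer} lifts the $\bar g_i$ to frames $g_i\in G$ with $g_i^{-1}\ell\in\CC_{e_i}$. Lemma \ref{lem-incl} then gives $a\in\ker\rho$ with $at_eg_j^{-1}\ell\in P_{\bar e}$. Since $G_{[j]}=\rho^{-1}(\Gamma_{[j]})$, we have $g_jt_e^{-1}a^{-1}\in G_{[j]}ht_e^{-1}$. Therefore $G_{[j]}\ell$ meets $ht_e^{-1}P_{\bar e}$.

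\emph{Step 3: linking the translates.} As $h$ varies, $ht_e^{-1}$ ranges over a coset $zA_{\bar e}\subset v_{j-1}$. So for each $a\in A_{\bar e}$ we may choose
$$\ell_a\in G_{[j]}\ell\,\cap\,zaP_{\bar e}.$$
By Lemma \ref{lem-link}, $\ov_{v_{j-1}}(\ell_a,\ell_{ay})>L$ for $y\in Y_{\bar e}$. Each $\ell_a$ lies in the ending lamination of a ray beginning with $v_0,\dots,v_j$. Pairs crossing it never turn along that ray, so
$$\ov_o(\ell_a,\ell_{ay})\geq2^{j-1}L .$$
Thus $\{\ell_a\}\subset K\ell$ is connected under the relation $\ov_o\geq2^{j-1}L$. The line $z^{-1}\ell_a$ passes within bounded distance of $ax_0$, so the endpoints of the $\ell_a$ are dense in $S^1$. Both $\ell$ and $j$ were arbitrary, and Proposition \ref{prop-chain} gives (2).
\end{proof}

\subsection{Arithmetic patterns}\label{sec-arith}
We finish by deciding the dense cone condition in two families.

\smallskip
\noindent{\bf Affine patterns:} Let $M\in SL_k(\QQ)$ and choose a surjection $\chi:F\to\Z^k$. The lattices $\Delta=\Z^k\cap M^{-1}\Z^k$ and $M\Delta$ have the same index in $\Z^k$. So $\chi^{-1}(\Delta)$ and $\chi^{-1}(M\Delta)$ are free of the same rank. Two surjections from a finitely generated free group onto a free abelian group differ by an automorphism. Hence there is an isomorphism $\theta:\chi^{-1}(\Delta)\to\chi^{-1}(M\Delta)$ with $\chi\theta=M\chi$.

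Let $\Gamma_M$ be the resulting pattern, with one stable letter $t$. It acts on $\RR^k$, with $f\in F$ translating by $\chi(f)$ and $t$ acting as $M$. (The corresponding HNN extensions of $\Z^k$ are those studied in \cite{LM}.) If $K$ is commensurable with a normal subgroup of $G_N(\Gamma_M)$, then $M$ preserves a lattice. So this never happens when the characteristic polynomial is not integral.

\begin{prop}\label{prop-affine}
$(\Gamma_M,F)$ fails to have dense cones if and only if some irreducible rational factor of the characteristic polynomial of $M$ has all its roots strictly inside, or all its roots strictly outside, the unit circle.
\end{prop}

\begin{proof}
Fix a ray. The elements of $v_i$ have a common linear part $M^{n_i}$, where $n_0=0$ and $|n_{i+1}-n_i|=1$. The map $g\mapsto g(0)$ sends $v_i$ onto a coset $X_i$ of $M^{n_i}\Z^k$. Its point preimages are orbits of $\ker\chi$, which is normal in $\Gamma_M$. So the $\Gamma_{[j]}$-orbits in $v_j$ correspond to the cosets in $X_j$ of a lattice $\Delta_j\subset\Z^k\cap M^{n_j}\Z^k$.

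Let $B$ be the open unit ball. A step of length at most $r$ from $v_i$ to $v_{i-1}$ changes $g(0)$ by a vector in $C(r)M^{n_i}B$. Conversely, any point of $X_{i-1}\cap(g(0)+CM^{n_i}B)$ can be reached by a step of length bounded in terms of $C$. Put
$$\Omega_n=\sum_{i=j+1}^nM^{n_i}B .$$
Given a point of $X_j\cap(g(0)+\Omega_n)$, with $g\in v_n$, round the partial sums leading to it to points of the $X_i$. This shows that the point lies in the image of the $r$-cone of $g$, for an $r$ depending only on $\Gamma_M$.

Suppose cones are not dense. Then for some ray and some $j$, no $\Omega_n+\Delta_j$ is all of $\RR^k$. By compactness of the torus, neither is $\Omega+\Delta_j$, where $\Omega=\bigcup_n\Omega_n$. Now $\Omega$ is the open unit ball of a seminorm. If $W$ is its kernel, then $W+\Delta_j$ is not dense. By Kronecker's theorem, a nonzero rational linear form $\omega$ vanishes on $W$. It is bounded on $\Omega$, so
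$$\sum_i\|\omega M^{n_i}\|<\infty .$$
Hence $n_i$ tends to $+\infty$ or to $-\infty$, and $\omega M^n\to0$ in that direction. The forms $\omega M^n$ span a nonzero rational invariant subspace on which all eigenvalues lie strictly on one side of the unit circle.

Conversely, suppose there is such a factor. Replacing $t$ by $t^{-1}$ if necessary, we obtain a nonzero rational quotient $\pi:\RR^k\to U$ on which $M$ induces a map $M_U$ of spectral radius less than $1$. Take the ray $v_i=t^iF$ and fix $r$. The image in $\pi X_j=M_U^j\pi\Z^k$ of any $r$-cone lies in a translate of
$$M_U^j\Big(C(r)\sum_{i\geq1}M_U^i\pi B\Big).$$
The sum is bounded, so the number of points in this image is bounded independently of $j$ and $n$. On the other hand $\pi\Delta_j\subset\pi\Z^k$, so $\pi\Delta_j$ has index at least $|\det M_U|^{-j}$ in $\pi X_j$. For large $j$, every $r$-cone therefore misses some orbit.
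\end{proof}

Theorem \ref{thm-matrix} follows from Theorem \ref{thm-suff} and Proposition \ref{prop-affine}. In the genus two example of the introduction, $x^2-ax+1$ has such a factor exactly when $a=q+q^{-1}$ for a rational $q\neq\pm1$. For $a\in\frac12+\Z$ this means $a=\pm\frac52$.

\smallskip
\noindent{\bf Congruence patterns:} Dense cones also follow from expansion.

\begin{prop}\label{prop-exp}
Suppose that the Schreier graphs of $F$ modulo the stabilizers of finite geodesics issuing from $o$ have Cheeger constants bounded away from zero. Then $(\Gamma,F)$ has dense cones.
\end{prop}

\begin{proof}
Fix a ray and an orbit in $v_j$. For $i\geq j$, let $Z_i\subset v_i$ be the set of elements whose $r$-cone meets that orbit. Let $z_i$ be its density in the finite graph $\Gamma_{[i]}\backslash v_i$, which is one of the given Schreier graphs. The set of elements of $v_{i+1}$ adjacent to $Z_i$ has a density $z'$ with $z'\geq z_i/C$ and $1-z'\le C(1-z_i)$, where $C$ is independent of $r$. Its $(r-1)$-neighborhood in $v_{i+1}$ lies in $Z_{i+1}$.

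By expansion, passing to the $1$-neighborhood of a set of density $z$ multiplies $z/(1-z)$ by at least a fixed factor greater than $1$. So for a suitable $r$, depending only on $\Gamma$, the ratio $z_i/(1-z_i)$ grows by a factor of at least $2\nu$ at each step. But this ratio is at most $\nu^i$ unless $z_i=1$. Hence $Z_i=v_i$ for all large $i$.
\end{proof}

\begin{cor}\label{cor-hecke}
Let $F<SL_2(\Z)$ be the principal congruence subgroup of level $3$, and let $q_1,\dots,q_b\neq3$ be primes. Let $\theta_i$ be conjugation by $\operatorname{diag}(q_i,1)$, defined on the matrices in $F$ whose lower left entry is divisible by $q_i$. Then $G_N(\Gamma)$ satisfies (2) and (3) of Theorem \ref{thm-suff} for all large $N$.
\end{cor}

\begin{proof}
The stabilizer in $F$ of a geodesic of length $i$ issuing from $o$ contains the principal congruence subgroup of level $3(q_1\cdots q_b)^i$. By Selberg's theorem the congruence quotients of $F$ are expanders \cite[Section 4.4]{Lub}. Apply Proposition \ref{prop-exp}.
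\end{proof}

\noindent{\bf A counter-example:} Finally, \cite[Theorem 1.2]{MS} does not extend from exact sequences to graphs of surface groups with finite index edge groups, even if the subbundle is a $3$-manifold.

\begin{cor}\label{cor-counter}
There is a hyperbolic group $G=\langle K,t_1,t_2\rangle$, an HNN extension of a genus two surface group along subgroups of index two and one, with the following properties. The subgroup $G_1=\langle K,t_2\rangle$ is the fundamental group of a closed hyperbolic $3$-manifold with fiber group $K$. Some quasiconvex subgroup of infinite index in $G_1$ is distorted in $G$.
\end{cor}

\begin{proof}
Take $\Gamma_M$ with $F$ of rank two and $M=\operatorname{diag}(2,\frac12)$. Add a second stable letter with $\theta_2$ the identity of $F$, and choose $\phi_2$ to be the identity. Let $G$ be the associated group, with $N$ large. Then $G_1$ is the group of the mapping torus of $\tau_2^N$. By Theorem \ref{thm-matrix}, some finitely generated $H<K$ of infinite index is distorted in $\langle K,t_1\rangle$, and hence in $G$. It is quasiconvex in $G_1$ by \cite{SS}.
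\end{proof}

\end{document}
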